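\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\X}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}_\omega}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Finsler-Einstein metrics and a closed positive form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feng, Liu and Wan that a holomorphic
vector bundle over a compact K\"ahler manifold carries a Finsler-Einstein metric
exactly when it carries a Hermitian-Einstein metric. The Hermitian-Einstein metric
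is obtained from a fibre integral, and it is verified by Stokes' theorem and the
formula for $\partial\bar\partial$ of the norm of a holomorphic section.
Berndtsson's curvature formula is not needed, and no differential equation is
solved. The same idea removes the limiting argument from the proof that
geodesic-Einstein metrics minimize the Donaldson type functional.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout this paper, $(M,\omega)$ is a compact connected K\"ahler manifold of
dimension $m$, and $\pi:\X\to M$ is a proper holomorphic submersion with fibres of
dimension $n$. A smooth metric $e^{-\phi}$ on a holomorphic line bundle $L\to\X$ is
\emph{admissible} if $\Omega_\phi=\ddb\phi$ is positive on every fibre. The
horizontal part $c(\phi)$ of $\Omega_\phi$ is the geodesic curvature, and Feng, Liu
and Wan \cite{FLW} call $\phi$ \emph{geodesic-Einstein} if $\tr c(\phi)$ is
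constant. The main example is $\X=P(E)$, $L=\mathcal O_{P(E)}(1)$, where $E\to M$
is a holomorphic vector bundle of rank $r$ and $P(E)$ is its bundle of lines. Here
the geodesic-Einstein metrics correspond to the Finsler-Einstein metrics on $E$
introduced by Kobayashi \cite{Ko96}.

Kobayashi asked what the Finsler-Einstein condition implies in algebraic geometry,
and in particular whether it implies semistability. Feng, Liu and Wan proved
semistability under an additional hypothesis in \cite{FLW16} and in general in
\cite{FLW17}. Their complete answer is the first assertion of the next theorem,
whose proof is our main purpose.

\begin{thm}[{cf.\ \cite[Theorem 0.3]{FLW}}]\label{main}
The bundle $E$ has a Finsler-Einstein metric if and only if it has a
Hermitian-Einstein metric. More precisely, if $G$ is a Finsler-Einstein metric on
$E$, then
\begin{equation}\label{H}
H(s,s)=\int_{P(E_z)}\frac{|s(v)|^2}{G(v)}\,(\ddb\log G)^{r-1},\qquad s\in E_z^*,
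\end{equation}
is a Hermitian-Einstein metric on $E^*$, and its dual is one on $E$.
\end{thm}

A holomorphic vector bundle on $(M,\omega)$ has a Hermitian-Einstein metric if and
only if it is polystable, by the theorems of Kobayashi, L\"ubke, Donaldson and
Uhlenbeck-Yau (see \cite{Ko87}, \cite{Don87}, \cite{UY}). So, as in \cite{FLW},
Theorem \ref{main} says that the Finsler-Einstein bundles are the polystable ones.
This correspondence plays no part in the proof of Theorem \ref{main}.

The proof in \cite{FLW} writes $E^*$ as a direct image of the form
$\pi_*(K_{\X/M}+L')$. It solves a Poisson equation on $M$ to put a
geodesic-Einstein metric on $L'$, and then bounds the mean curvature of the direct
image from \emph{below} by Berndtsson's formula \cite{B09}, \cite{B11}. That
formula rests on Hodge theory and on the $\bar\p$-equation along the fibres. A
computation of degrees finally turns the bound into an equality.

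We keep the plan of proving a one-sided bound and integrating it, but we prove the
opposite bound, for the untwisted metric \eqref{H}. This direction is elementary.
If $\tr c(\phi)=\lambda$, the closed form
\[
T=\Big(\Omega_\phi-\frac{\lambda}{m}\,\omega\Big)^n\wedge\omega^{m-1}
\]
is positive. Wedging $\ddb|s|^2$ with $T$ and integrating over the fibres shows at
once that the mean curvature of $H$ is at most $\lambda$. The whole proof is
contained in Sections \ref{s1} and \ref{s2}.

The closest earlier work besides \cite{FLW} is the paper of Wan \cite{Wan} with an
appendix by Wang. The appendix treats the infinite rank bundle of smooth functions
on the fibres, with the $L^2$ metric of $\Omega_\phi^n$, and shows that it is
Hermitian-Einstein exactly when $\tr c(\phi)$ is constant on each fibre. Our
Proposition \ref{sub} can be read as an $L$-valued version of this fact, combined
with the decrease of curvature in holomorphic subbundles. The Laplacian of a fibre
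integral, as in our Lemma \ref{lap}, is also computed in \cite[Section 2]{Wan}, in
the study of a flow. The metric \eqref{H} is a standard one, and its curvature is
estimated for other purposes by Wu \cite{Wu}. Averaging a Finsler metric into a
Hermitian one is familiar for Berwald metrics; see Aikou \cite{Ai} and Li and Qiu
\cite{LQ}. Our contribution is the observation that these elementary tools suffice
for Theorem \ref{main}.

In Section \ref{s3}, which is not needed for Theorem \ref{main}, we apply the same
lemma to the Donaldson type functional $\mathcal L$ of \cite{FLW}.

\begin{thm}[{cf.\ \cite[Theorem 0.1]{FLW}}]\label{min}
If $\phi_0$ is geodesic-Einstein, then
$\mathcal L(\phi_1,\psi)\geq\mathcal L(\phi_0,\psi)$ for all admissible metrics
$\phi_1$ and $\psi$.
\end{thm}

For this second theorem we still rely, as \cite{FLW} does, on Chen's existence
theorem for $\epsilon$-geodesics. The gain is that $\mathcal L$ is convex along one
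suitably chosen such path, so that no uniform bound and no limit $\epsilon\to0$ is
required.

\section{Geodesic-Einstein metrics and a closed positive form}\label{s1}

In this section we fix the notation and draw two consequences of the
geodesic-Einstein equation from Stokes' theorem.

\subsection{Geodesic curvature}
Let $(z^\alpha;w^i)$ be local holomorphic coordinates on $\X$ with $\pi(z;w)=z$.
Subscripts denote partial derivatives, and forms on $M$ are identified with their
pull-backs. Write $\omega=\sqrt{-1}g_{\alpha\bar\beta}dz^\alpha\wedge d\bar z^\beta$
and $\Delta_\omega=g^{\alpha\bar\beta}\p_\alpha\p_{\bar\beta}$.

Let $\phi$ be admissible. The \emph{horizontal} space is the orthogonal complement
of the vertical tangent space for the Hermitian form $\p\bar\p\phi$. It is spanned
by the vectors $\delta_\alpha$, and annihilated by the forms $\delta w^i$, where
\[
\delta_\alpha=\frac{\p}{\p z^\alpha}
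-\phi_{\alpha\bar j}\phi^{i\bar j}\frac{\p}{\p w^i},\qquad
\delta w^i=dw^i+\phi_{\alpha\bar j}\phi^{i\bar j}dz^\alpha .
\]
Completing the square gives $\Omega_\phi=c(\phi)+\Omega^V$, with
\begin{equation}\label{c}
c(\phi)=\sqrt{-1}\,c_{\alpha\bar\beta}\,dz^\alpha\wedge d\bar z^\beta,\qquad
c_{\alpha\bar\beta}=\phi_{\alpha\bar\beta}
-\phi_{\alpha\bar j}\phi^{i\bar j}\phi_{i\bar\beta},
\end{equation}
and $\Omega^V=\sqrt{-1}\phi_{i\bar j}\,\delta w^i\wedge\delta\bar w^j\geq0$. In
particular, at each point $x\in\X$,
\begin{equation}\label{schur}
c_{\alpha\bar\beta}\,\xi^\alpha\bar\xi^\beta
=\min\big\{\p\bar\p\phi(Z,\bar Z):\ Z\in T^{1,0}_x\X,\ d\pi(Z)=\xi\big\}.
\end{equation}

\begin{defn}
An admissible $\phi$ is \emph{geodesic-Einstein with constant $\lambda$} if the
function $\tr c(\phi)=g^{\alpha\bar\beta}c_{\alpha\bar\beta}$ equals
$\lambda\in\mathbb R$ everywhere on $\X$.
\end{defn}

\subsection{A closed positive form}
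Fix $\lambda\in\mathbb R$. For any admissible $\phi$, put
\[
\Theta_\phi=\Omega_\phi-\frac\lambda m\,\omega,\qquad
d\mu_\phi=\Omega_\phi^n\wedge\omega^m=(\Omega^V)^n\wedge\omega^m .
\]
Thus $\Theta_\phi$ is closed and $d\mu_\phi$ is a positive volume form. Expand
$\Theta_\phi^k=\big(\Omega^V+(c(\phi)-\frac\lambda m\omega)\big)^k$. A product of
more than $m$ horizontal $(1,1)$-forms vanishes, so
\begin{equation}\label{k}
\Theta_\phi^k\wedge\omega^{m-1}=(\Omega^V)^k\wedge\omega^{m-1}
+\frac km\,(\tr c(\phi)-\lambda)\,(\Omega^V)^{k-1}\wedge\omega^m,
\end{equation}
the last term being absent when $k=0$. For $k=n+1$ this reads
\begin{equation}\label{top}
\Theta_\phi^{n+1}\wedge\omega^{m-1}=\frac{n+1}m\,(\tr c(\phi)-\lambda)\,d\mu_\phi .
\end{equation}

\begin{lemma}[{cf.\ \cite[Proposition 1.3]{FLW}}]\label{mean}
If $L$ has a geodesic-Einstein metric $\phi$ with constant $\lambda$, then every
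admissible $\psi$ satisfies $\int_\X(\tr c(\psi)-\lambda)\,d\mu_\psi=0$.
\end{lemma}

\begin{proof}
The closed forms $\Theta_\psi$ and $\Theta_\phi$ differ by the exact form
$\ddb(\psi-\phi)$. Hence
$\int_\X\Theta_\psi^{n+1}\wedge\omega^{m-1}
=\int_\X\Theta_\phi^{n+1}\wedge\omega^{m-1}$. Apply \eqref{top} to both sides.
\end{proof}

Let $\Delta_\phi f=g^{\alpha\bar\beta}\,\p\bar\p f(\delta_\alpha,\bar\delta_\beta)$
denote the horizontal Laplacian, and $\int_{\X/M}$ integration over the fibres.

\begin{lemma}\label{lap}
Let $\phi$ be geodesic-Einstein, let $U\subset M$ be open, and let $f$ be a smooth
function on $\pi^{-1}(U)$. Then
\[
\Delta_\omega\int_{\X/M}f\,\Omega_\phi^n=\int_{\X/M}(\Delta_\phi f)\,\Omega_\phi^n .
\]
\end{lemma}

\begin{proof}
Take for $\lambda$ the Einstein constant. By \eqref{k} with $k=n$,
\[
T:=\Theta_\phi^n\wedge\omega^{m-1}=(\Omega^V)^n\wedge\omega^{m-1}.
\]
The form $(\Omega^V)^n$ contains every $\delta w^i$ and every $\delta\bar w^j$. So
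only the horizontal part of $\ddb f$ survives in a product with $T$, and
$m\,\ddb f\wedge T=(\Delta_\phi f)\,d\mu_\phi$.

Since $\Theta_\phi$ and $\Omega_\phi$ agree on each fibre, the function
$F=\int_{\X/M}f\,\Omega_\phi^n$ is also $\int_{\X/M}f\,\Theta_\phi^n$. Fibre
integration commutes with $\p$ and $\bar\p$, and $\Theta_\phi$ is closed. Therefore
\[
(\Delta_\omega F)\,\omega^m=m\,\ddb F\wedge\omega^{m-1}
=m\int_{\X/M}\ddb f\wedge T
=\Big(\int_{\X/M}(\Delta_\phi f)\,\Omega_\phi^n\Big)\omega^m. \qedhere
\]
\end{proof}

\section{$L^2$ metrics and projective bundles}\label{s2}

In this section we apply Lemma \ref{lap} to the norm of a holomorphic section, and
then specialize to $P(E)$ to prove Theorem \ref{main}.

\subsection{$L^2$ norms of holomorphic sections}
Let $s$ be a holomorphic section of $L$ over $\pi^{-1}(U)$. In a local frame, its
squared norm is $|s|^2_\phi=|s|^2e^{-\phi}$ and its Chern derivative is
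$Ds=\p s-s\,\p\phi$. Set
\[
\|s\|^2=\int_{\X/M}|s|_\phi^2\,\Omega_\phi^n,\qquad
|D^{\mathrm{hor}}s|^2
=g^{\alpha\bar\beta}\,Ds(\delta_\alpha)\,\overline{Ds(\delta_\beta)}\,e^{-\phi}.
\]

\begin{prop}\label{sub}
If $\phi$ is geodesic-Einstein with constant $\lambda$, then on $U$
\begin{equation}\label{key}
\Delta_\omega\|s\|^2+\lambda\|s\|^2
=\int_{\X/M}|D^{\mathrm{hor}}s|^2\,\Omega_\phi^n\ \geq\ 0 .
\end{equation}
\end{prop}

\begin{proof}
We have
$\p\bar\p|s|^2_\phi=Ds\wedge\overline{Ds}\,e^{-\phi}-|s|^2_\phi\,\p\bar\p\phi$ and
$\p\bar\p\phi(\delta_\alpha,\bar\delta_\beta)=c_{\alpha\bar\beta}$. Thus
$\Delta_\phi|s|^2_\phi=|D^{\mathrm{hor}}s|^2-\lambda|s|^2_\phi$, and
Lemma \ref{lap} gives \eqref{key}.
\end{proof}

\subsection{Finsler metrics}
From now on in this section, $\X=P(E)$, $L=\mathcal O_{P(E)}(1)$ and $n=r-1$. A
(strongly pseudoconvex) \emph{Finsler metric} is a function $G$ on $E$ that is
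smooth and positive off the zero section, satisfies $G(tv)=|t|^2G(v)$ for
$t\in\mathbb C$, and has a positive definite Levi matrix $(G_{i\bar j})$ in linear
fibre coordinates $v^1,\dots,v^r$. Its \emph{Kobayashi curvature} is
\[
\Psi_G=\sqrt{-1}\,\big(-G_{i\bar j\alpha\bar\beta}
+G^{k\bar l}G_{i\bar l\alpha}G_{k\bar j\bar\beta}\big)
\frac{v^i\bar v^j}{G}\,dz^\alpha\wedge d\bar z^\beta ,
\]
and $G$ is \emph{Finsler-Einstein} if $\tr\Psi_G$ is constant \cite{Ko96}.

The metric $G$ induces a metric on $L$, with local weight $\phi_G=\log G(e)$ for a
holomorphic frame $e$ of $\mathcal O_{P(E)}(-1)\subset\pi^*E$. The next lemma is
the known dictionary between the two (cf.\ \cite{Ko96}, \cite{FLW}). We include a
proof for completeness.

\begin{lemma}\label{dict}
The metric $\phi_G$ is admissible, and $c(\phi_G)=-\Psi_G$.
\end{lemma}

\begin{proof}
By Euler's identity, the coefficients of $-G\,\Psi_G$ are
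$G_{\alpha\bar\beta}-G_{\alpha\bar l}G^{k\bar l}G_{k\bar\beta}$. As in
\eqref{schur}, the value of this Hermitian form at $\xi\in T^{1,0}M$ is the minimum
of $\p\bar\p G$ over the lifts of $\xi$ to $T_v^{1,0}E$. Use coordinates $(z,w,t)$
on $E\setminus0$ with $v=t\,e(z,w)$. Then $G=|t|^2e^{\phi_G}$, so
\[
G^{-1}\p\bar\p G=\p\bar\p\phi_G+\theta\wedge\bar\theta,\qquad
\theta=dt/t+\p\phi_G .
\]
Every $(1,0)$-vector on $P(E)$ has a unique lift to $v$ on which $\theta$ vanishes.
Hence $\phi_G$ is admissible, and the minimum of $G^{-1}\p\bar\p G$ over the lifts
of $\xi$ equals the minimum \eqref{schur} for $\phi_G$.
\end{proof}

A Hermitian metric $h$ is the Finsler metric $v\mapsto h(v,v)$. In this case the
tensor in parentheses in the definition of $\Psi_h$ is the Chern curvature of $h$.
Let $K_h$ be its contraction with $g^{\alpha\bar\beta}$, that is, the mean
curvature, a self-adjoint endomorphism of $E$. Then
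\begin{equation}\label{herm}
\tr c(\phi_h)\big|_{[v]}=-\frac{h(K_hv,v)}{h(v,v)} .
\end{equation}
So $h$ is Finsler-Einstein exactly when $K_h$ is a constant multiple of $\Id$, that
is, when $h$ is Hermitian-Einstein.

\subsection{From Finsler-Einstein to Hermitian-Einstein}

\begin{proof}[Proof of Theorem \ref{main}]
We have just seen that a Hermitian-Einstein metric is Finsler-Einstein. Conversely,
suppose that $\tr\Psi_G=-\lambda$. By Lemma \ref{dict}, $\phi_G$ is
geodesic-Einstein with constant $\lambda$. A local holomorphic section $s$ of $E^*$
defines a holomorphic section of $L$, whose squared norm at $[v]$ is
$|s(v)|^2/G(v)$. Hence the smooth Hermitian metric \eqref{H} satisfies
$H(s,s)=\|s\|^2$.

Given $p\in M$ and $s_0\in E_p^*$, choose a local holomorphic section $s$ with
$s(p)=s_0$ whose Chern derivative for $H$ vanishes at $p$. Then
$\Delta_\omega\|s\|^2(p)=-H(K_Hs_0,s_0)$, and \eqref{key} gives
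\[
H(K_Hs_0,s_0)\leq\lambda\,H(s_0,s_0).
\]
So $K_H\leq\lambda\Id$, and the dual metric $h$ on $E$ has $K_h\geq-\lambda\Id$. By
\eqref{herm}, the function $\tr c(\phi_h)-\lambda$ is nowhere positive. By
Lemma \ref{mean} its integral against $d\mu_{\phi_h}$ is zero, so it vanishes
identically. Using \eqref{herm} again, we get $K_h=-\lambda\Id$ and
$K_H=\lambda\Id$.
\end{proof}

The equality case of \eqref{key} also describes $G$ itself. Compare
\cite[Section 3]{Wan}, where the equality case of Berndtsson's formula yields
horizontal lifts that are holomorphic along the fibres.

\begin{cor}
A Finsler-Einstein metric $G$ is invariant under parallel transport for the Chern
connection of the Hermitian-Einstein metric $h$ dual to \eqref{H}.
\end{cor}

\begin{proof}
Fix $p\in M$ and a holomorphic frame of $E$ whose connection matrix vanishes at
$p$. The fibre coordinates $v^i$ are then holomorphic sections of $E^*$ with
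vanishing Chern derivative at $p$. Since $K_H=\lambda\Id$, \eqref{key} gives
$D^{\mathrm{hor}}v^i=0$ on $P(E_p)$, and hence $\delta_\alpha(|v^i|^2/G)=0$ there.
Taking quotients, we get $\delta_\alpha(v^i/v^j)=0$ on the dense subset of $P(E_p)$
where no coordinate vanishes. So $\delta_\alpha=\p/\p z^\alpha$ along $P(E_p)$ in
this trivialization, and therefore $G_\alpha(p,v)=0$ for all $v\neq0$. This says
that $dG$ vanishes on the horizontal spaces of the Chern connection over $p$.
\end{proof}

\section{The Donaldson type functional and stabilities}\label{s3}

In this section we return to a general triple $(\X,M,L)$, prove Theorem \ref{min},
and comment on the stability statement of \cite{FLW}.

\subsection{The Donaldson type functional}
Let $\phi_0$ be geodesic-Einstein with constant $\lambda$. For admissible $\phi$
and $\psi$, put
$\sigma_q=\frac1{q+1}\sum_{k=0}^q\Omega_\phi^k\wedge\Omega_\psi^{q-k}$. The
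functional of \cite{FLW} is
\[
\mathcal L(\phi,\psi)=\int_\X(\phi-\psi)
\Big(\frac\lambda m\,\sigma_n\wedge\omega-\frac{1}{n+1}\,\sigma_{n+1}\Big)
\wedge\frac{\omega^{m-1}}{(m-1)!}.
\]
Let $\phi_t$ be a smooth path of admissible metrics, and put
$\ell(t)=\mathcal L(\phi_t,\psi)$. Modulo exact forms, the derivative of
$(\phi_t-\psi)\sigma_q$ is $\dot\phi_t\,\Omega_{\phi_t}^q$. Since $\omega^{m+1}=0$,
Stokes' theorem gives
\begin{equation}\label{first}
\ell'(t)=-\frac1{n+1}\int_\X\dot\phi_t\,\Theta_{\phi_t}^{n+1}
\wedge\frac{\omega^{m-1}}{(m-1)!}.
\end{equation}
Differentiating again and integrating by parts, we find
\[
\ell''(t)=\int_\X\Big(\sqrt{-1}\,\p\dot\phi_t\wedge\bar\p\dot\phi_t
\wedge\Theta_{\phi_t}^n-\frac{\ddot\phi_t}{n+1}\,\Theta_{\phi_t}^{n+1}\Big)
\wedge\frac{\omega^{m-1}}{(m-1)!}.
\]
Write $|\p^Vu|^2=\phi_t^{i\bar j}u_iu_{\bar j}$. Insert \eqref{k} and \eqref{top},
and discard the nonnegative term containing $(\Omega^V)^n\wedge\omega^{m-1}$. The
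result is the inequality, also found in \cite{FLW},
\begin{equation}\label{second}
m!\,\ell''(t)\geq-\int_\X\big(\ddot\phi_t-|\p^V\dot\phi_t|^2\big)
(\tr c(\phi_t)-\lambda)\,d\mu_{\phi_t}.
\end{equation}

We use the following theorem of Chen \cite{Chen} (see also \cite{Bl}). \emph{Let
$\chi$ and $\chi+\ddb u_1$ be K\"ahler forms on a compact $n$-dimensional manifold
$Y$. For each $\epsilon>0$ there is a unique smooth function $u_t(y)$ on
$[0,1]\times Y$, equal to $0$ at $t=0$ and to $u_1$ at $t=1$, such that
$\chi_t=\chi+\ddb u_t>0$ and
$(\ddot u_t-|\p\dot u_t|^2_{\chi_t})\,\chi_t^n=\epsilon\,\chi^n$.}

\begin{proof}[Proof of Theorem \ref{min}]
Apply Chen's theorem on each fibre with $\epsilon=1$, $\chi=\Omega_{\phi_0}$ and
$u_1=\phi_1-\phi_0$, and put $\phi_t=\phi_0+u_t$. This path is smooth on
$[0,1]\times\X$. Indeed, in a local smooth trivialization of $\pi$ the Dirichlet
problem depends smoothly on the base point. Its linearization is elliptic without
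zeroth order term, hence invertible, so the implicit function theorem and
uniqueness apply. By construction,
\[
\big(\ddot\phi_t-|\p^V\dot\phi_t|^2\big)\,d\mu_{\phi_t}=d\mu_{\phi_0}.
\]
Testing the minimum \eqref{schur} for $\phi_t$ on the horizontal lifts of $\phi_0$
gives $\tr c(\phi_t)\leq\lambda+\Delta_{\phi_0}u_t$. Hence, by \eqref{second} and
Lemma \ref{lap},
\[
m!\,\ell''(t)\geq-\int_\X(\Delta_{\phi_0}u_t)\,d\mu_{\phi_0}
=-\int_M\Delta_\omega\Big(\int_{\X/M}u_t\,\Omega_{\phi_0}^n\Big)\,\omega^m=0 .
\]
Moreover $\ell'(0)=0$ by \eqref{first} and \eqref{top}. So $\ell(1)\geq\ell(0)$.
\end{proof}

\subsection{Nonlinear stabilities}

\begin{rem}
The proof of \cite[Theorem 0.2]{FLW}, that a geodesic-Einstein metric $\phi$ forces
nonlinear semistability and polystability, is already short. We only note that its
block matrix lemma can be replaced by \eqref{schur}. On a sub-fibration
$\mathcal Y$ the minimum is taken over fewer vectors, so
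$c(\phi|_{\mathcal Y})\geq c(\phi)|_{\mathcal Y}$. By \eqref{top}, the slope
$\lambda_{\mathcal Y,L}$ of \cite{FLW} is the mean value of
$\tr c(\phi|_{\mathcal Y})$. It is therefore at least $\lambda$, which is
semistability. Equality forces $c(\phi|_{\mathcal Y})=c(\phi)|_{\mathcal Y}$, so
that $\phi|_{\mathcal Y}$ is again geodesic-Einstein. This is the step that
\cite{FLW} iterates to obtain polystability.
\end{rem}

\end{document}
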